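\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lel}{\;(\le)\;}
\newcommand{\geg}{\;(\ge)\;}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}

\title{On moduli spaces of sheaves for nongeneral ample divisors\\ on K3 or abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

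\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zowislok's theorems on symplectic resolutions and terminalisations of moduli spaces of sheaves on a K3 or abelian surface with a nongeneral ample divisor. One classical Fourier--Mukai transform identifies his partial resolutions with ordinary Gieseker moduli spaces for a general ample divisor. The argument covers one- and two-dimensional sheaves together and removes the lower bound on the square of the Mukai vector in terms of its rank.
\end{abstract}

\section{Introduction}

Let $X$ be a projective K3 or abelian surface with an ample divisor $H$. When does a moduli space of $H$-semistable sheaves on $X$ have a symplectic resolution? For general $H$ the answer was completed by Kaledin, Lehn and Sorger \cite{KLS}. Can the answer for nongeneral $H$ be deduced from their result without entering its proof?

We write $M_H(v)$ for the moduli space of $H$-semistable sheaves with Mukai vector $v=(r,c,a)$, and $\overline{M^s_H(v)}$ for the reduced closure of its stable locus. We call $v$ \emph{admissible} if $r>0$, or if $r=0$, $c\ne0$ is effective and $a\neq0$. Given such a $v$, choose any $v$-general ample divisor $A$, requiring for $r=0$ that the closure of its chamber contains $H$. Put
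$$\tilde M(v):=\begin{cases} M_A(v)&\text{if } r=0,\\ M_{H,A}(v)&\text{if } r>0.\end{cases}$$
Here $M_{H,A}(v)$ is the moduli space for the $(H,A)$-semistability of \cite{Zo1}, see definition \ref{DefHD}. Its existence will come out of our argument. We prove the following.

\begin{Th}\label{Main}
Suppose that $v$ is admissible, $v^2\ge0$ and $M^s_H(v)\neq\emptyset$. Then there is a projective birational morphism $f\colon\tilde M(v)\to\overline{M^s_H(v)}$ with the following properties.
\begin{enumerate}
\item If $v$ is primitive or $v^2=8$, then $\tilde M(v)$ has a projective symplectic resolution, and its composition with $f$ is a projective symplectic resolution of $\overline{M^s_H(v)}$.
\item In all other cases $f$ is a singular locally factorial projective symplectic terminalisation, and $\overline{M^s_H(v)}$ has no projective symplectic resolution.
\end{enumerate}
\end{Th}

This contains both theorems stated in the introduction of \cite{Zo1}. There, for $r>0$ and nongeneral $H$, item 2 is obtained only if the primitive part of $v$ has rank one or has square larger than a bound that grows cubically with its rank. In \cite{Zo2} this hypothesis is removed for $H$ lying on at most one wall, by means of a wall crossing result of Yoshioka \cite{Yo3}.

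For positive rank that proof has three parts. The space $M_{H,A}(v)$ is constructed by geometric invariant theory, along the lines of Matsuki and Wentworth \cite{MW}. The arguments of \cite{KLS} on irreducibility, singularities and factoriality are then transferred to it. Finally, the existence of $(H,A)$-stable sheaves with primitive Mukai vector has to be shown. We replace all three parts by one statement, in which $Y$ denotes $X$ itself if $X$ is a K3 surface and the dual surface if $X$ is abelian.

\medskip\noindent{\bf Theorem \ref{Iso}.} {\it
For admissible $v$ one has $\tilde M(v)\cong M_L(w)$, where $w$ is a Mukai vector of positive rank on $Y$ with the same square and divisibility as $v$, and $L$ is a $w$-general ample divisor on $Y$. Stable sheaves correspond to stable sheaves.}

\begin{proof}[Proof of theorem \ref{Main}]
By theorem \ref{Iso}, the known results for a general ample divisor, recalled in theorem \ref{Known}, apply to $\tilde M(v)$. An $H$-stable sheaf is a stable point of $\tilde M(v)$ by lemma \ref{Cone}, so $v^2=0$ can only occur for primitive $v$. Hence $\tilde M(v)$ is integral, and corollary \ref{Birat} provides $f$. Theorem \ref{Known} now gives item 1 and the first half of item 2. The second half follows from lemma \ref{Nam}.
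\end{proof}

The isomorphism sends $E$ to $\Phi(E(nH))$ for $n\gg0$. On a K3 surface this is the kernel of the evaluation map $H^0(E(nH))\otimes\cO_X\to E(nH)$, and on an abelian surface it is the transform by the Poincar\'e bundle. Subsheaves of $E$ with the same \emph{reduced Hilbert polynomial} correspond exactly to saturated subsheaves of the transform with the same \emph{slope}. The notion of $(H,A)$-stability breaks ties of the first kind, and moving $H$ slightly towards $A$ breaks ties of the second kind. So $(H,A)$-stability on $X$ becomes Gieseker stability for $H+tA$ on $Y$, where $0<t\ll1$.

The method owes most to Yoshioka, who proved that Fourier--Mukai transforms preserve semistability after a high twist, see \cite{Yo2} section 4 and \cite{Yo4}, and also \cite{PR} section 2.4. Section \ref{SectSS} gives a short self-contained proof of a version of his theorem that keeps track of the destabilising subsheaves, and lemma \ref{Num} is a variant of the key estimate in \cite{Yo2} section 4.1. The torsion pair in section \ref{SectFM} and its behaviour under Fourier--Mukai transforms go back to Bridgeland \cite{Br} and Huybrechts \cite{Hu2}. Kernels of evaluation maps were used for one-dimensional sheaves and nongeneral $H$ in \cite{AS}, and their slope stability on arbitrary surfaces is proved by other means in \cite{Mo}.

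The idea of turning a change of stability into a change of the ample divisor on a Fourier--Mukai partner appears in work of Minamide, Yanagida and Yoshioka \cite{MYY} and of Bayer and Macr\`i \cite{BM}. Their results are far more general. They rest on Bridgeland stability conditions and their chamber structure, and they lead to sheaves twisted by a Brauer class. Our contribution is the direct comparison in theorem \ref{Comp}, which needs neither of these and ends precisely in the setting of \cite{KLS}. No result of \cite{Zo1} or \cite{Zo2}, and no earlier result on the preservation of stability, is used.

\section{Notation and conventions}

All schemes are of finite type over $\C$ and all sheaves are coherent. As in \cite{HL} notation 1.2.5, a bracketed inequality sign is read as weak for semistability and as strict for stability.

\subsection{Symplectic varieties}

A normal variety is symplectic if its smooth locus carries a symplectic form that extends holomorphically to a resolution of singularities. A projective symplectic terminalisation of an integral projective scheme $Z$ is a birational morphism $M\to Z$ from a projective symplectic variety with at most terminal singularities. If $M$ is smooth, it is a projective symplectic resolution. Adjectives such as singular or $\Q$-factorial refer to $M$.

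\begin{Lemma}[Namikawa]\label{Nam}
If $Z$ has a singular $\Q$-factorial projective symplectic terminalisation $M\to Z$, then it has no projective symplectic resolution.
\end{Lemma}
\begin{proof}
We may replace $Z$ by its normalisation. Then $M\to Z$ is an isomorphism outside a subset of $Z$ of codimension at least two, so the form on $M$ makes $Z$ a symplectic variety. Every projective symplectic terminalisation of $Z$ is crepant, since both canonical divisors are trivial. By \cite{Na2} corollary 1, if one crepant projective $\Q$-factorial terminalisation of a projective symplectic variety is smooth, then all of them are.
\end{proof}

\subsection{The Mukai vector}

We put $v(E)=(\rk E,c_1(E),\chi(E)-\epsilon\rk E)\in\Z\oplus\NS(X)\oplus\Z$, with $\epsilon=1$ on a K3 surface and $\epsilon=0$ on an abelian surface, and $(r,c,a)^2=c^2-2ra$. The divisibility of $v$ is the largest integer dividing it. Stable sheaves are simple and hence satisfy $v(E)^2\ge-2$.

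We write $\deg E=c_1(E).H$ and $\mu(E)=\mu_H(E)=\deg E/\rk E$. Slope (semi)stable sheaves are understood to be torsion free. The Hilbert polynomial and the reduced Hilbert polynomial are denoted by $P_H$ and $p_H$. Ample divisors may have rational coefficients when they only serve to define stability.

\subsection{General ample divisors}\label{SectWalls}

Let $v=(r,c,a)$ be admissible. The $v$-walls are the following hyperplanes in the real ample cone.

For $r=0$ they are the $\zeta^\perp$, where $\zeta=\chi(E')c-a\,c_1(E')\neq0$ for a subsheaf $E'$ of a sheaf with Mukai vector $v$. Only finitely many of them meet the ample cone, see \cite{Yo1} section 1.4.

For $r=1$ there are none. For $r\geq2$ they are the $\xi^\perp$, where $\xi\in\NS(X)$ and $-\frac{r^2}4(v^2+2\epsilon r^2)\le\xi^2<0$. By \cite{HL} lemma 4.C.2 and theorem 4.C.3 they form a locally finite set with the following property.
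\begin{itemize}
\item[(W)] Let $B$ be ample, $E$ a $\mu_B$-semistable sheaf with $v(E)=v$, and $E'\subset E$ a subsheaf with $0<\rk E'<r$ and $\mu_B(E')=\mu_B(E)$. Then $r\,c_1(E')-(\rk E')\,c$ is zero or defines a $v$-wall.
\end{itemize}
An ample divisor lying on no $v$-wall is $v$-general. The $v$-chambers are the connected components of the complement of the walls. They are open cones.

The next theorem is all that we use about the geometry of moduli spaces. It combines work of Mukai, Huybrechts, O'Grady, Yoshioka, Kaledin, Lehn and Sorger, see cases 1--5 in the introduction of \cite{KLS}. Item 3 is proved in \cite{LS}. In item 4 the singular locus has codimension at least four by \cite{KLS} section 6, so the singularities are terminal by \cite{Na1} corollary 1.

\begin{Th}\label{Known}
Let $w$ be a Mukai vector of positive rank with $w^2\ge0$ on a projective K3 or abelian surface $Y$, and let $L$ be $w$-general.
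\begin{enumerate}
\item If $w$ is primitive, then $M_L(w)$ is a smooth connected projective symplectic variety. For a K3 surface it is deformation equivalent to $\Hilb^{w^2/2+1}(Y)$.
\item If $w$ is not primitive and $w^2=0$, then $M^s_L(w)$ is empty.
\item If $w$ is not primitive and $w^2=8$, then $M_L(w)$ is integral and has a projective symplectic resolution.
\item Otherwise $M_L(w)$ is an integral, singular, locally factorial projective symplectic variety with terminal singularities.
\end{enumerate}
\end{Th}

\subsection{Semistable sheaves}

Let $E$ be an $H$-semistable sheaf of dimension one or two. We call a proper nonzero subsheaf $E'\subset E$ \emph{critical} if $p_H(E')=p_H(E)$. In this case $E'$ and $E/E'$ are $H$-semistable and $P_H(E')=\lambda P_H(E)$ with $0<\lambda<1$. Hence there is a class $\xi(E')\in\NS(X)_\Q$ with
\begin{equation}\label{xi}
v(E')=\lambda v(E)+(0,\xi(E'),0)\quad\text{and}\quad\xi(E').H=0\,.
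\end{equation}

\begin{Def}\label{DefHD}
For $D\in\NS(X)_\Q$, a sheaf of dimension one or two is $(H,D)$-(semi)stable if it is $H$-semistable and $\xi(E').D\geg0$ for all its critical subsheaves $E'$.
\end{Def}

For positive rank and ample $A$ one has $\xi(E').A=\rk E'\,(\mu_A(E')-\mu_A(E))$, so this is the notion of \cite{Zo1} section 5. An $H$-stable sheaf is $(H,D)$-stable for every $D$. The definition is unaffected by tensoring the sheaf with $\cO_X(H)$ and by multiplying $D$ with a positive number.

Moduli functors are those of flat families up to line bundles from the base. We write $M_{H,D}(v)$ for the scheme that corepresents the functor of $(H,D)$-semistable sheaves with Mukai vector $v$. Recall from \cite{HL} theorem 4.3.4 that $M_H(v)$ is projective, and that $M_H(v)$ and $M^s_H(v)$ corepresent their functors universally.

\section{A Fourier--Mukai transform}\label{SectFM}

If $X$ is a K3 surface, let $Y=X$ and let $\cP$ be the ideal sheaf of the diagonal in $X\times Y$. If $X$ is abelian, let $Y$ be its dual and $\cP$ the Poincar\'e bundle. By Mukai,
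$$\Phi\colon D^b(X)\to D^b(Y),\qquad \Phi E=Rp_{Y*}(\cP\otimes p_X^*E)$$
is an equivalence, see \cite{Hu1} chapters 8 and 9. There is an isometry $\NS(X)\cong\NS(Y)$ preserving ampleness, which we use to identify the two lattices, such that
\begin{equation}\label{vPhi}
v(E)=(r,c,a)\quad\Longrightarrow\quad v(\Phi E)=(a,-c,r)\,,
\end{equation}
see e.g.\ \cite{Yo2} section 2. Let $\Psi$ be the inverse of $\Phi$, and denote the cohomology sheaves by $\Phi^i$ and $\Psi^i$.

For a sheaf $G$ on $X$ the complex $\Phi G$ lies in degrees $0,1,2$. On a K3 surface, $\Phi^0G$ is the kernel of $H^0(G)\otimes\cO_X\to G$ and $\Phi^2G=H^2(G)\otimes\cO_X$. On an abelian surface, $\Phi^0G$ is the direct image of a $Y$-flat sheaf and $\Phi^2G$ has the fibres $H^2(G\otimes\cP_y)$. In both cases $\Phi^0G$ is torsion free.

For $x\in X$ the sheaf $\cP_x=\Phi(\C_x)$ is torsion free of rank one and degree zero. For a sheaf $K$ on $Y$ one has
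\begin{equation}\label{fibre}
\Psi K\otimes^L\C_x\cong R\Hom(\cP_x,K)[2]\,,
\end{equation}
so $\Psi K$ lies in degrees $-2,-1,0$.

We use three classes of sheaves, each of which contains the zero sheaf.
\begin{itemize}
\item $\cT$ consists of the sheaves on $X$ all of whose nonzero torsion free quotients have degree $>0$.
\item $\cF$ consists of the torsion free sheaves on $X$ all of whose subsheaves have degree $\le0$.
\item A sheaf on $Y$ is \emph{negative} if all its nonzero subsheaves have degree $<0$. It is then torsion free.
\end{itemize}
One has $\Hom(\cT,\cF)=0$. By the Harder--Narasimhan filtration, every sheaf $G$ on $X$ has a subsheaf $T\in\cT$ with $G/T\in\cF$.

\begin{Lemma}\label{PhiLemma}
Let $G$ be a sheaf on $X$.
\begin{enumerate}
\item If $G\in\cT$ then $\Phi^2G=0$, and if $G\in\cF$ then $\Phi^0G=0$.
\item If $G$ is pure of positive dimension then $\Phi^0G$ is negative.
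\end{enumerate}
\end{Lemma}
\begin{proof}
1. A sheaf in $\cT$ has no nonzero map to a line bundle of degree zero, so Serre duality gives the first claim. For the second we may assume that $G$ is $\mu$-stable of degree $\le0$, as $\Phi^0$ is left exact. Then any nonzero map from a line bundle of degree zero to $G$ is an isomorphism. On a K3 surface the evaluation map is therefore injective. On an abelian surface $H^0(G\otimes\cP_y)\neq0$ for at most one $y$, so the torsion free sheaf $\Phi^0G$ vanishes.

2. Otherwise $\Phi^0G$ contains a $\mu$-stable sheaf $S$ of degree $\ge0$. By (\ref{fibre}) the fibre of $\Psi^0S$ at $x$ is dual to $\Hom(S,\cP_x)$. A nonzero map $S\to\cP_x$ is injective with cokernel of finite length. It forces $S$ to be not locally free at $x$ in the K3 case, and $S^{\vee\vee}\cong\cP_x$ in the abelian case. So $\Psi^0S$ has finite support, and $\Hom(S,\Phi^0G)=\Hom(\Psi^0S,G)=0$, a contradiction.
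\end{proof}

\begin{Lemma}\label{PsiLemma}
If $K$ is negative, then $\Psi^{-2}K=0$, $\Psi^{-1}K\in\cF$ and $\Psi^0K\in\cT$.
\end{Lemma}
\begin{proof}
One has $\Hom(\cP_x,K)=0$ for all $x$. By (\ref{fibre}), $\Psi K$ is locally a complex of vector bundles in degrees $-1$ and $0$. Thus $\Psi^{-2}K=0$, and $N:=\Psi^{-1}K$ is torsion free. For $G\in\cF$ one has $\Hom(\Psi^0K,G)=\Hom(K,\Phi^0G)=0$, hence $\Psi^0K\in\cT$.

Applying $\Phi$ to the triangle $N[1]\to\Psi K\to\Psi^0K$ gives $\Phi^0N=0$ and $\Phi^1N\subset K$. Choose $T\subset N$ with $T\in\cT$ and $N/T\in\cF$. Then $\Phi^0T=0$, and lemma \ref{PhiLemma} gives $\Phi^2T=0$ and $\Phi^1T\subset\Phi^1N\subset K$. So $\deg T=\deg\Phi^1T\le0$ by (\ref{vPhi}). As $T\in\cT$ is torsion free, it vanishes.
\end{proof}

\section{Transforms of semistable sheaves}\label{SectSS}

Let $v=(r,c,a)$ be admissible. Put $h=H^2$, $d=c.H$ and $\delta=d^2-2hra$, and let $P$ be the Hilbert polynomial determined by $v$. We call $v$ \emph{large} if $a,d>0$ and
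\begin{itemize}
\item[(L1)] $d>(r+1)\max\{2|\delta|,4hr\}$ if $r>0$, and $2ha>d(d^2+2h)$ if $r=0$,
\item[(L2)] $\Phi G$ is a sheaf for every $H$-semistable $G$ with $P_H(G)=\lambda P$, $0<\lambda\le1$.
\end{itemize}
The vector $v\cdot\ch\cO_X(nH)$ is large for $n\gg0$. Indeed, twisting fixes $r$ and $\delta$, and it replaces $d$ and $a$ by $d+nrh$ and $a+nd+n^2rh/2$. This gives (L1). The sheaves in (L2) form a bounded family by \cite{HL} theorem 3.3.7, and this family is closed under tensoring with numerically trivial line bundles. After a high twist they are all globally generated without higher cohomology, which gives (L2).

\emph{For the rest of this section $v$ is large}, and $w=(a,-c,r)$. For $u=(r',c',a')$ with $d'=c'.H$ we define the linear forms
$$\theta(u)=rd'-dr'\quad\text{and}\quad\eta(u)=da'-ad'\,.$$
Both vanish on $v$. We evaluate them on objects of $D^b(X)$ through the Mukai vector. They describe the two notions of semistability to be compared:
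\begin{itemize}
\item A sheaf $E$ with $v(E)=v$ is $H$-semistable if and only if $(\theta(E'),\eta(E'))\le(0,0)$ lexicographically for all $E'\subset E$. Note that this condition forces $E$ to be pure. Equality holds exactly for $0$, $E$ and the critical subsheaves.
\item For a sheaf $K'$ on $Y$ one has
\begin{equation}\label{eta}
\eta(\Psi K')=d\rk K'+a\deg K'\,.
\end{equation}
For $\rk K'>0$ this has the sign of $\mu(K')+d/a$, and $-d/a$ is the slope of $w$.
\end{itemize}
We also note that
\begin{equation}\label{thetaF}
\theta(N)\le-d\rk N<0\quad\text{for all nonzero }N\in\cF\,.
\end{equation}

\begin{Lemma}\label{Num}
If $u=(r',c',a')$ is integral with $u^2\ge-2$, $0<d'\le d$ and $\eta(u)\ge0$, then $\theta(u)\ge0$.
\end{Lemma}
\begin{proof}
Suppose that $k:=dr'-rd'\ge1$. Then $r'\ge1$. Using $a'\ge ad'/d$, then $u^2\ge-2$ and the Hodge index theorem, we get
$$2ha\,r'd'/d\le2hr'a'\le d'^2+2h\,.$$
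For $r=0$ this contradicts (L1). For $r>0$ we multiply by $r$ and substitute $2hra=d^2-\delta$ to obtain
$$d'\,(k-r'\delta/d)\le2hr\,.$$
Now $r'=(k+rd')/d\le(r+1)k$, so $r'|\delta|/d\le k/2$ by (L1). Hence $kd'\le4hr$, and
$$d\le dr'=k+rd'\le(r+1)kd'\le4hr(r+1)\,,$$
again contradicting (L1).
\end{proof}

\begin{Prop}\label{Forward}
Let $E$ be $H$-semistable with $v(E)=v$. Then $K=\Phi E$ is a $\mu$-semistable sheaf. Its proper nonzero saturated subsheaves of slope $\mu(K)$ are exactly the $\Phi E'$ with $E'\subset E$ critical.
\end{Prop}
\begin{proof}
By (L2) and lemma \ref{PhiLemma}, $K$ is a negative sheaf. Let $K'\subset K$ be any nonzero saturated subsheaf of maximal slope, so that $-d/a\le\mu(K')<0$. It has a filtration whose factors $S_i$ are $\mu$-stable of slope $\mu(K')$ and rank at most $a$. Thus $0<-\deg S_i\le d$, and $\eta(\Psi S_i)\ge0$ by (\ref{eta}). Lemma \ref{Num} applies to each $v(\Psi S_i)$, and summing gives $\theta(\Psi K')\ge0$.

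By the maximality of $\mu(K')$, the quotient $K/K'$ is negative. Apply $\Psi$ to the sequence $0\to K'\to K\to K/K'\to0$. By lemma \ref{PsiLemma}, $E':=\Psi K'$ is a sheaf and there is an exact sequence
$$0\to N\to E'\to E\quad\text{with}\quad N=\Psi^{-1}(K/K')\in\cF\,.$$
As $E$ is semistable, $\theta(N)=\theta(E')-\theta(E'/N)\ge0$, so $N=0$ by (\ref{thetaF}). Hence $E'$ is a subsheaf of $E$ with $\theta(E')\ge0$ and $\eta(E')\ge0$, and semistability forces $\theta(E')=\eta(E')=0$. Therefore $\mu(K')=\mu(K)$, i.e.\ $K$ is $\mu$-semistable, and $E'$ is critical unless $K'=K$.

Conversely, let $E'$ be critical. By (L2), $0\to\Phi E'\to K\to\Phi(E/E')\to0$ is an exact sequence of nonzero torsion free sheaves, and $\eta(E')=0$ means $\mu(\Phi E')=\mu(K)$.
\end{proof}

\begin{Prop}\label{Backward}
Let $K$ be $\mu$-semistable with $v(K)=w$. Then $\Psi K$ is an $H$-semistable sheaf.
\end{Prop}
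\begin{proof}
As $K$ is negative, lemma \ref{PsiLemma} shows that the only cohomology sheaves of $\Psi K$ are $N=\Psi^{-1}K\in\cF$ and $E=\Psi^0K\in\cT$. From $v(E)=v+v(N)$ we get $\deg E\le d$ and $\theta(E)=\theta(N)$.

\emph{Step 1. If $R\subset E$ and $R\in\cT$, then $Q=E/R$ satisfies $\eta(Q)\ge0$.}
Form the triangle $Z\to\Psi K\to Q$. The cohomology sheaves of $Z$ are $N$ in degree $-1$ and $R$ in degree $0$. Since $\Phi^2R=0$, the complex $\Phi Z$ lies in degrees $\le1$. The triangle $\Phi Z\to K\to\Phi Q$ then shows that $\Phi Q$ is a sheaf and that $C=\mathcal H^1(\Phi Z)$ is the cokernel of $K\to\Phi Q$. For every negative sheaf $K'$, lemma \ref{PsiLemma} gives
$$\Hom(C,K')=\Hom(\Phi Z[1],K')=\Hom(Z[1],\Psi K')=\Hom(R,\Psi^{-1}K')=0\,.$$
So $C$ has no nonzero negative quotient, and therefore $\deg C\ge0$. The additive function $d\rk+a\deg$ is thus nonnegative on $C$. It is nonnegative on the image of $K$ as well, because $K$ is $\mu$-semistable. Hence it is nonnegative on $\Phi Q$, which is the claim by (\ref{eta}).

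\emph{Step 2. Every quotient of $E$ satisfies $\theta\ge0$.}
Torsion sheaves satisfy $\theta\ge0$, and for positive rank $\theta/\rk=r\mu-d$. So we may assume $\rk E>0$, and it suffices to treat one torsion free quotient $Q=E/R$ of minimal slope, which we choose $\mu$-stable. One has $\mu(Q)>0$ as $E\in\cT$. By minimality all nonzero torsion free quotients of $R$ have slope at least $\mu(Q)$. Thus $R\in\cT$ and $0<\deg Q\le\deg E\le d$. Step 1 and lemma \ref{Num} give $\theta(Q)\ge0$.

\emph{Step 3.}
By step 2 one has $\theta(N)=\theta(E)\ge0$, so $N=0$ by (\ref{thetaF}). Hence $\Psi K=E$ and $v(E)=v$. Step 2 now says that $\theta(R)\le0$ for all $R\subset E$. Suppose that $\theta(R)=0$. Then every nonzero torsion free quotient of $R$ has $\theta\ge0$ and hence positive degree. So $R\in\cT$, and step 1 gives $\eta(R)=-\eta(E/R)\le0$.
\end{proof}

\section{Moduli spaces of one- and two-dimensional sheaves}

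We begin with the familiar effect of a small move of the ample divisor on $Y$.

\begin{Lemma}\label{Perturb}
Let $w$ have positive rank, let $D\in\NS(Y)_\Q$ be sufficiently close to $0$ and put $L=H+D$. A sheaf $K$ with $v(K)=w$ is $L$-(semi)stable if and only if it is $\mu_H$-semistable and $p_L(K')\lel p_L(K)$ for all proper nonzero saturated $K'\subset K$ with $\mu_H(K')=\mu_H(K)$.
\end{Lemma}
\begin{proof}
By local finiteness, for all small $D$ the divisor $L$ is ample and every $w$-wall meeting the segment $[H,L]$ contains $H$. We may assume that $K$ is torsion free. Each proper nonzero saturated $K'\subset K$ defines an affine function
$$g_{K'}(t)=\mu_{H+tD}(K')-\mu_{H+tD}(K)\,,\qquad t\in[0,1]\,.$$
By Grothendieck's lemma (\cite{HL} lemma 1.7.9), applied to $H$ and to $L$, only finitely many of these functions take a nonnegative value. Let $J\subset[0,1]$ be the closed interval, possibly empty, on which all of them are $\le0$. Property (W) and the choice of $D$ give:
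\begin{equation}\label{zero}
\text{if $t\in J$ is rational, $t>0$ and $g_{K'}(t)=0$, then $g_{K'}\equiv0$.}
\end{equation}
If $J$ contains a positive number, then $J=[0,1]$. Otherwise $J$ would have a rational end point $t>0$ at which a nonconstant $g_{K'}$ vanishes.

If $K$ is $L$-(semi)stable, then $1\in J$, hence $0\in J$, and the stated condition holds. Conversely, that condition gives $g_{K'}(0)\le0$ for all $K'$, and $g_{K'}(1)\le0$ in case of equality. So $J$ contains all small $t>0$ and equals $[0,1]$. By (\ref{zero}), every $K'$ with $\mu_H(K')<\mu_H(K)$ then has $\mu_L(K')<\mu_L(K)$, and $K$ is $L$-(semi)stable.
\end{proof}

\begin{Th}\label{Comp}
Let $v$ be admissible, choose $n$ such that $v\cdot\ch\cO_X(nH)$ is large, and let $w$ be the image of this vector under (\ref{vPhi}). For all $D\in\NS(X)_\Q$ sufficiently close to $0$, the map $E\mapsto\Phi(E(nH))$ is an isomorphism from the moduli functor of $(H,D)$-(semi)stable sheaves on $X$ with Mukai vector $v$ to that of $(H+D)$-(semi)stable sheaves on $Y$ with Mukai vector $w$.

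In particular, for every $D$ the space $M_{H,D}(v)$ exists, is projective and corepresents its functor universally, and $M_{H,D}(v)\cong M_{H+tD}(w)$ for small rational $t>0$.
\end{Th}
\begin{proof}
We may assume that $v$ is large and $n=0$. By propositions \ref{Forward} and \ref{Backward}, $\Phi$ and $\Psi$ match the $H$-semistable sheaves $E$ with vector $v$ and the $\mu_H$-semistable sheaves $K$ with vector $w$. Moreover, the subsheaves of $K$ tested in lemma \ref{Perturb} are the $\Phi E'$ with $E'$ critical. For these, (\ref{xi}) and (\ref{vPhi}) give $v(\Phi E')=\lambda w-(0,\xi(E'),0)$. With $L=H+D$, Riemann--Roch yields
$$P_L(\Phi E')(z)-\lambda P_L(K)(z)=-(\xi(E').L)\,z=-(\xi(E').D)\,z\,.$$
So $p_L(\Phi E')\lel p_L(K)$ if and only if $\xi(E').D\geg0$. By lemma \ref{Perturb} this proves the claim for single sheaves.

Over a base $S$, the kernels of $\Phi$ and $\Psi$ define inverse equivalences between $D^b(S\times X)$ and $D^b(S\times Y)$. They commute with derived base change and with tensoring by line bundles from $S$. A bounded complex whose derived restrictions to all closed fibres are sheaves is an $S$-flat sheaf by \cite{Hu1} lemma 3.31. Hence flat families correspond to flat families.
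\end{proof}

It remains to arrange that $H+D$ is $w$-general. The next lemma provides the room for this.

\begin{Lemma}\label{Cone}
Let $v=(r,c,a)$ be admissible. There is a nonempty open cone in $\NS(X)_\Q$ such that for all $D$ in it, the notion of (semi)stability defining $\tilde M(v)$ is equivalent to $(H,D)$-(semi)stability for sheaves with Mukai vector $v$.
\end{Lemma}
\begin{proof}
Let $\cC$ be the set of rational points of the $v$-chamber of $A$.

Let $r=0$ and let $E$ be pure with $v(E)=v$. For a proper nonzero $E'\subset E$ put $\zeta=\chi(E')c-a\,c_1(E')$. For any ample $B$, the sheaf $E$ is $B$-(semi)stable if and only if $\zeta.B\lel0$ for all $E'$. By the definition of the walls, the sign of $\zeta.B$ is constant for $B\in\cC$. If $\zeta.H\neq0$, it is the sign of $\zeta.H$, because $H\in\overline\cC$. If $\zeta.H=0$, then $p_H(E')=p_H(E)$ and $\zeta=-a\,\xi(E')$. So $A$-(semi)stability is equivalent to $(H,aB)$-(semi)stability for all $B\in\cC$, and we take the cone $a\,\cC$.

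Let $r>0$. By (W), for every critical subsheaf $E'$ either $\xi(E')=0$ or $\xi(E')^\perp$ is a $v$-wall. So the sign of $\xi(E').D$ is constant for $D\in\cC$, and we take the cone $\cC$.
\end{proof}

\begin{Th}\label{Iso}
For admissible $v$ one has $\tilde M(v)\cong M_L(w)$, where $w$ is a Mukai vector of positive rank on $Y$ with the same square and divisibility as $v$, and $L$ is a $w$-general ample divisor on $Y$. Stable sheaves correspond to stable sheaves.
\end{Th}
\begin{proof}
Take $w$ from theorem \ref{Comp}. It has positive rank and is the image of $v$ under an isometry of the integral Mukai lattices. The cone of lemma \ref{Cone} meets each open neighbourhood of $0$ in a nonempty open set, and the $w$-walls are locally finite. So the cone contains arbitrarily small $D$ for which $L=H+D$ is $w$-general. For these, $\tilde M(v)=M_{H,D}(v)\cong M_L(w)$ by theorem \ref{Comp}.
\end{proof}

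\begin{Cor}\label{Birat}
If $\tilde M(v)$ is integral and $M^s_H(v)\neq\emptyset$, then there is a projective birational morphism $f\colon\tilde M(v)\to\overline{M^s_H(v)}$.
\end{Cor}
\begin{proof}
Write $\tilde M(v)=M_{H,D}(v)$ as above. The inclusion of moduli functors induces a morphism $f\colon M_{H,D}(v)\to M_H(v)$ of projective schemes. As $M_{H,D}(v)$ corepresents its functor universally, $f^{-1}(M^s_H(v))$ corepresents the functor of those $(H,D)$-semistable sheaves that are $H$-stable. This is the functor of all $H$-stable sheaves with vector $v$, so $f$ is an isomorphism over $M^s_H(v)$. The preimage of $M^s_H(v)$ is dense in the integral scheme $\tilde M(v)$, and the claim follows.
\end{proof}

This completes the proof of theorem \ref{Main}. Theorems \ref{Iso} and \ref{Known} also give the statements of \cite{Zo1} section 6 on nonemptiness and deformation type, without a bound in terms of the rank:

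\begin{Cor}
Let $v$ be primitive of positive rank with $v^2\ge0$. For every ample $H$ and every $v$-general $A$ there is an $(H,A)$-stable sheaf with Mukai vector $v$. If $X$ is a K3 surface, then $M_{H,A}(v)$ is deformation equivalent to $\Hilb^{v^2/2+1}(X)$.\qed
\end{Cor}

\end{document}
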